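\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ord}{\mathsf{order}}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\ins}[1]{\mathtt{#1}}
\newcommand{\nt}[1]{\mathsf{#1}}
\newcommand{\prog}{\mathsf{prog}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QP}{\mathsf{QP}}
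\newcommand{\SUBEXP}{\mathsf{SUBEXP}}
\newcommand{\SAT}{\mathsf{3SAT}}
\newcommand{\eps}{\varepsilon}

\title{Hard Languages for Inside-Out Higher-Order Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the membership problem for a fixed higher-order grammar under the inside-out (IO) semantics, in which all copies of a term share its non-deterministic choices.
The safe grammars of this kind generate the IO hierarchy.
Its levels up to order two can be recognized in polynomial time, and all levels lie in $\NP$.
Whether the whole hierarchy lies in $\PTIME$ has remained open.

We answer the question negatively under standard complexity assumptions.
There is a safe IO language of order five that is $\NP$-complete under quasi-polynomial-time reductions.
For every order $\ell\geq 5$ and every $\eps>0$, we reduce $\SAT$ to a fixed language of order $\ell$ in time $n^{O((\log^{(\ell-4)}n)^\eps)}$, where $\log^{(j)}$ is the $j$-fold logarithm.
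Already at order four, polynomial-time recognition would put $\NP$ in subexponential time and refute the Exponential Time Hypothesis.
The proof hides a truth assignment in a polynomial whose indeterminates are evaluations of its argument at polynomials of lower order.
\end{abstract}

\section{Introduction}

A grammar that can copy terms has to say what happens to the choices inside them.
Fischer's macro grammars~\cite{Fischer68} offer two answers.
Under the outside-in (OI) semantics, every copy makes its own choices.
Under the inside-out (IO) semantics, the choices are made first and are then shared.
Admitting functions as parameters turns the two semantics into the OI and the IO hierarchy~\cite{ES77,Damm82}.

The IO hierarchy arises whenever a deterministic functional program is run on an unknown, finite-state constrained input.
Its languages are output languages of compositions of deterministic macro tree transducers~\cite{EV85}.
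They are also generated by second-order abstract categorial grammars whose lexicon may copy and delete~\cite{deGroote01,Salvati10,KS15}.
Testing membership thus amounts to inverting a transduction in the first reading, and to parsing in the second.

For macro grammars, which have order two, the semantics has a drastic effect on the cost of this test.
There are $\NP$-complete OI macro languages~\cite{Rounds73}, whereas all IO macro languages are in $\mathsf{LOGCFL}\subseteq\PTIME$~\cite{Asveld81}.
For the higher levels of the IO hierarchy, the known upper bounds are deterministic linear space~\cite{Maneth02} and $\NP$~\cite{IM08}.
This leaves open whether sharing choices keeps membership tractable at all orders.
To the best of our knowledge, there has been neither a polynomial-time algorithm for the hierarchy nor a super-polynomial lower bound, even a conditional one, for any of its languages.

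We show that tractability is lost.
At order five, a fixed safe grammar generates a language that is $\NP$-hard under quasi-polynomial-time reductions.
Hence the IO hierarchy can be recognized in quasi-polynomial time if and only if $\NP$ can.
Each further order replaces one logarithm in the exponent of the reduction by its logarithm.
At order four we obtain subexponential-time reductions, which suffice to exclude polynomial-time recognition under the Exponential Time Hypothesis (Theorem~\ref{thm:main} and Corollary~\ref{cor:final}).

The difficulty is to give a grammar random access to a hidden assignment.
The grammar can guess an assignment once and share it among all clauses.
But the word to be recognized is computed from the formula alone, so it must not depend on the assignment.
A clause therefore has to read its own three bits while producing nothing that depends on the other bits.
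There is no obvious way to do this, because a simply typed term cannot just compare two unbounded addresses and branch on the result.

Our key idea is to let addition do the hiding.
We store the assignment in a polynomial with natural coefficients.
Its value at the $i$th key is $\beta_i+\gamma b_i$, where $b_i$ is the $i$th bit and the numbers $\beta_i$ and $\gamma$ are known in advance.
The grammar prints sums and products of such values in unary, so the values must be small.
Interpolation in $k$ variables gives values of size $2^{O(n^{1/k}\log n)}$ for $n$ bits.
We then exchange roles and use the stored polynomials as \emph{keys} for a store of the next order.
A key only has to hold an address, which has logarithmically many bits.
This makes the values quasi-polynomial, and the step can be repeated.

Two questions stay open.
Our reductions come arbitrarily close to polynomial time in the sense above, but we do not obtain a language that is $\NP$-hard under polynomial-time reductions.
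We also do not determine the complexity at order three.

\paragraph{Related Work.}
Polynomial-time recognition is known for several formalisms with shared choices, among them EDT0L systems~\cite{JS77}, output languages of attribute grammars~\cite{Engelfriet86}, and grammars over almost linear $\lambda$-terms~\cite{Kanazawa07}.
Salvati~\cite{Salvati10} proved membership decidable for non-linear second-order abstract categorial grammars, and Kobele and Salvati~\cite{KS15} developed the IO hierarchy without the safety restriction.
Our grammars are safe, so the lower bounds apply to both versions of the hierarchy.

The closest work on complexity is that of Maneth~\cite{Maneth02}, Inaba and Maneth~\cite{IM08}, and Engelfriet, Inaba, and Maneth~\cite{EIM21}.
A composition of deterministic macro tree transducers can be evaluated in time linear in the sizes of input and output~\cite{Maneth02}.
Our result shows that deciding whether a given output has a preimage is nevertheless hard.
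The $\NP$-hardness results for output languages in~\cite{Rounds73,IM08} concern the OI semantics and rely on independent choices in different copies.

Computing polynomials on Church numerals is classical~\cite{Schwichtenberg76}.
Boiret, Pi\'orkowski, and Schmude~\cite{BPS18} kept a polynomial with prescribed zeros in a register to prove an equivalence problem undecidable.
Xiao and Sun~\cite{XS26} implemented such registers, split into a positive and a negative part, in safe recursion schemes of order four.
Our order-four grammar represents polynomials in the same way, but guesses them and uses them to hide information.
Encoding a table as a polynomial on a grid is the low-degree extension of Babai, Fortnow, Levin, and Szegedy~\cite{BFLS91}, and our lifting step is reminiscent of the composition of such encodings by Arora and Safra~\cite{AS98}.

\section{Preliminaries}

\paragraph{Running Times.}
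Logarithms are to base two.
We write $\log^{(j)}$ for the $j$-fold iterated logarithm and only use it on sufficiently large arguments.
The class $\QP$ consists of the languages decidable in time $2^{(\log n)^{O(1)}}$.
The class $\SUBEXP$ consists of the languages decidable in time $O(2^{n^\eps})$ for every $\eps>0$.
All reductions are deterministic many-one reductions.

\paragraph{Satisfiability.}
An instance of $\SAT$ is a non-empty conjunction of clauses, each with three not necessarily distinct literals.
Its \emph{size} is the number of variables plus the number of clauses.
We use the \emph{Exponential Time Hypothesis (ETH)}~\cite{IP01} only through its consequence that $\SAT$ cannot be decided in time $2^{o(\nu)}$ on formulas with $\nu$ variables.

\section{Higher-Order Grammars}
\label{sec:grammars}

The simple types, which we call \emph{kinds}, are given by $\kappa ::= o \mid \kappa_1\to\kappa_2$.
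Arrows associate to the right, and
\[
    \ord(o)=0,\qquad \ord(\kappa_1\to\kappa_2)=\max(\ord(\kappa_1)+1,\ord(\kappa_2)).
\]
The order of a term is the order of its kind.
A term is \emph{applicative} if it contains no $\lambda$-abstraction.
A letter of the alphabet is a constant of kind $o\to o$, and $\$$ is a constant of kind~$o$.
For a word $w=a_1\ldots a_r$, we write $w\$$ for the term $a_1\,(\cdots(a_r\,\$))$.
We denote $\beta\eta$-equality by~$\equiv$.

\begin{definition}
A \emph{higher-order grammar} $G$ consists of a finite alphabet, a finite set of kinded non-terminals, an initial non-terminal $S\colon o$, and finitely many rules $A\ x_1\ldots x_r\to e$.
Here, $A\ x_1\ldots x_r$ has kind $o$, and $e$ is an applicative term of kind $o$ over the constants, the non-terminals, and $x_1,\ldots,x_r$.
The \emph{order} of $G$ is the largest order of a non-terminal.
\end{definition}

\paragraph{Safety.}
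A kind $\kappa_1\to\cdots\to\kappa_r\to o$ is \emph{homogeneous} if all $\kappa_i$ are homogeneous and their orders are non-increasing.
An \emph{operand} is a subterm that occurs in argument position.
A grammar is \emph{safe}~\cite{KNU02} if all its non-terminals have homogeneous kinds and no operand in a right-hand side contains a variable whose order is smaller than that of the operand.

\paragraph{Semantics.}
Under the IO semantics, all choices are made before anything is copied~\cite{KS15}.
We write $t\Rightarrow t'$ if $t'$ results from $t$ by replacing one occurrence of a non-terminal $A$ by $\lambda x_1\ldots\lambda x_r.e$, for a rule $A\ x_1\ldots x_r\to e$.
The \emph{IO language} of $G$ is
\[
    \lang(G)=\{\,w \mid S\Rightarrow^* t \text{ for a term $t$ without non-terminals such that } t\equiv w\$\,\}.
\]
The IO languages of safe grammars form the \emph{IO hierarchy}~\cite{ES77,Damm82}.
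Its levels of order one and two are the context-free and the IO macro languages.
We consider the following problem, in which the grammar is not part of the input.

\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\textsc{Membership for a Fixed Grammar $G$}\\[2pt]
\textbf{Input:} A word $w$.\\
\textbf{Question:} Does $w\in\lang(G)$ hold?
\end{minipage}}
\end{center}

Inaba and Maneth proved that the output languages of compositions of macro tree transducers are in $\NP$.
We need the following special case, and only for the upper bounds in Corollary~\ref{cor:final}.

\begin{theorem}[\cite{IM08}]
\label{thm:np}
The IO language of every safe grammar is in $\NP$.
\end{theorem}

We derive our lower bounds in three steps.
First, we define a register machine that computes with higher-order polynomials, and we show that its transcripts form an IO language.
Second, we reduce $\SAT$ to this language, given a family of polynomials that we call a memory.
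Finally, we construct small memories.

\section{Higher-Order Polynomials}
\label{sec:machine}

Fix a \emph{level} $J\geq1$ and a \emph{dimension} $k\geq 1$.
Constants hidden in asymptotic notation may depend on both.

\paragraph{The Domain.}
Let $\Pol_{-1}=\{1,\ldots,k\}$ and $\Pol_0=\N^k$.
For $j\geq1$, let $\Pol_j$ be the set of polynomials with coefficients in $\N$ over commuting indeterminates $[g]$, one for each $g\in\Pol_{j-2}$.
An element $s\in\Pol_j$ is applied to an element $F\in\Pol_{j-1}$ and yields a number $\pair{s}{F}\in\N$.
For $j=0$, this is the component of the tuple $s$ with index $F$.
For $j\geq1$, we define
\[
    \pair{s}{F} = \text{the value of $s$ when each indeterminate $[g]$ is set to }\pair{F}{g}.
\]
Thus $\Pol_1$ consists of ordinary polynomials in $k$ variables, and $\pair{s}{F}$ evaluates $s$ at the point $F$.
For $k=1$, the element $[2]\cdot[3]+1$ of $\Pol_2$ maps a polynomial $F$ to $F(2)\cdot F(3)+1$.

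\paragraph{The Machine.}
The machine has a register $s_0$ with values in $\Pol_0$, registers $s_j$ and $m_j$ with values in $\Pol_j$ for $1\leq j\leq J$, and two accumulators $u$ and $v$ with values in $\N$.
The \emph{level} of $s_j$ and $m_j$ is~$j$.
In the initial state $\sigma_0$, all registers are zero.
The \emph{building instructions} are the following, where $1\leq t\leq k$.
\[
\begin{array}{lll@{\qquad}lll}
\ins{clear}_j: & s_j:=0 & (0\leq j\leq J)
&
\ins{inc}_t: & \multicolumn{2}{l}{\text{add $1$ to component $t$ of $s_0$}}\\
\ins{one}_j: & m_j:=1 & (1\leq j\leq J)
&
\ins{var}_t: & m_1:=m_1\cdot[t] & \\
\ins{add}_j: & s_j:=s_j+m_j & (1\leq j\leq J)
&
\ins{ev}_j: & m_j:=m_j\cdot[s_{j-2}] & (2\leq j\leq J)
\end{array}
\]
The remaining instructions work on the accumulators.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\ins{zero}: & u:=0
&
\ins{succ}: & u:=u+1
&
\ins{read}: & u:=u+\pair{s_J}{s_{J-1}}\\
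\ins{save}: & v:=u
&
\ins{mul}: & u:=u\cdot v
&
\ins{print}: & \text{no change of state}
\end{array}
\]
A \emph{program} is a finite sequence of instructions.
Let $\pi(\sigma)$ be the state reached by running $\pi$ from~$\sigma$.
Our alphabet consists of the instructions and one further letter $a$.
The \emph{transcript} $\out(\sigma,\rho)$ of a program $\rho$ run from $\sigma$ is the word $\rho$ with $a^u$ inserted after every $\ins{print}$, where $u$ is the current value of that accumulator.
The language of interest is
\[
    L_{J,k}=\{\,\out(\pi(\sigma_0),\rho)\mid \text{$\pi$ is a sequence of building instructions, $\rho$ is a program}\,\}.
\]
A word in $L_{J,k}$ shows all of $\rho$, while the preparation $\pi$ stays hidden.

\paragraph{Programs for Polynomials.}
For $p\in\Pol_0$, let $\prog(p)=\ins{clear}_0\ \ins{inc}_1^{p_1}\cdots\ins{inc}_k^{p_k}$.
For $s\in\Pol_j$ with $1\leq j\leq J$, write $s$ as a sum of monomials with coefficient one, repeating monomials as necessary.
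The number of summands is the sum of the coefficients, denoted by $\|s\|$.
The program $\prog(s)$ starts with $\ins{clear}_j$ and contains, for each summand $[g_1]\cdots[g_d]$, the block
\[
\begin{array}{ll}
    \ins{one}_1\ \ins{var}_{g_1}\cdots\ins{var}_{g_d}\ \ins{add}_1 & \text{if } j=1,\\
    \ins{one}_j\ \prog(g_1)\ \ins{ev}_j\cdots\prog(g_d)\ \ins{ev}_j\ \ins{add}_j\quad & \text{if } j\geq2.
\end{array}
\]
The order of summands and factors is irrelevant for what follows.

\begin{lemma}
\label{lem:prog}
Let $0\leq j\leq J$ and $s\in\Pol_j$.
From any state, $\prog(s)$ sets $s_j$ to $s$ and changes only registers of the levels $j,j-2,j-4,\ldots$.
If $j\geq1$ and $s$ has degree at most $d$, then
\[
    |\prog(s)|\leq 1+\|s\|\cdot(2+d\,(1+M)).
\]
Here, $M=0$ if $j=1$, and otherwise $M$ is any bound on $|\prog(g)|$ for the $[g]$ occurring in $s$.
\end{lemma}

\paragraph{The Grammar.}
Numbers are represented by Church numerals $\num{c}=\lambda f.\lambda x.f^c\,x$ of kind $\Num=(o\to o)\to o\to o$.
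A tuple in $\Pol_0$ is represented by $k$ numerals.
For $j\geq1$, an element of $\Pol_j$ is represented by a term of kind $K_j$, where
\[
    K_1=\underbrace{\Num\to\cdots\to\Num}_{k}\to\Num,\qquad K_{j+1}=K_j\to\Num.
\]
The order of $K_j$ is $j+2$.

Used directly, these kinds would make the grammar unsafe, because $\ins{ev}_j$ stores a value of low order inside one of high order.
We apply the standard remedy of adding a dummy parameter.
Let $\delta_0=o$ and $\delta_{i+1}=\delta_i\to o$, and put $\delta=\delta_{J+1}$.
The registers get the kinds $R_0=\delta\to\Num$ and $R_j=\delta\to K_j$ for $1\leq j\leq J$.
All of them have order $J+2$.

The grammar $G_{J,k}$ has the following \emph{helper} non-terminals, each with a single rule.
\[
\begin{array}{r@{\ }c@{\ }l@{\qquad}l}
\bot\ z &\to& \$ & \\
\nt{Zero}_j\ D\ \vec y\ f\ x &\to& x & (0\leq j\leq J)\\
\nt{One}_j\ D\ \vec y\ f\ x &\to& f\ x & (0\leq j\leq J)\\
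\nt{Add}_j\ r\ r'\ D\ \vec y\ f\ x &\to& r\ D\ \vec y\ f\ (r'\ D\ \vec y\ f\ x) & (0\leq j\leq J)\\
\nt{Mul}\ r\ r'\ D\ f\ x &\to& r\ D\ (r'\ D\ f)\ x & \\
\nt{Var}_t\ r\ D\ y_1\ldots y_k\ f\ x &\to& r\ D\ y_1\ldots y_k\ (y_t\ f)\ x & (1\leq t\leq k)\\
\nt{Ev}_j\ r\ \vec g\ D\ y\ f\ x &\to& r\ D\ y\ (y\ (\vec g\ D)\ f)\ x & (2\leq j\leq J)\\
\nt{Read}\ r\ \vec g\ D\ f\ x &\to& r\ D\ (\vec g\ D)\ f\ x &
\end{array}
\]
Here, $\bot$ and $D$ have kind $\delta$, and $f\colon o\to o$ and $x\colon o$.
The variables $r,r'$ have kind $R_j$ in the rules with index $j$, kind $R_0$ in $\nt{Mul}$, kind $R_1$ in $\nt{Var}_t$, and kind $R_J$ in $\nt{Read}$.
The sequence $\vec y$ is empty for $j=0$, consists of $k$ variables of kind $\Num$ for $j=1$, and is a single variable $y\colon K_{j-1}$ for $j\geq2$.
The sequence $\vec g$ stands for a register of level $i=j-2$ in $\nt{Ev}_j$ and of level $i=J-1$ in $\nt{Read}$.
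It is one variable of kind $R_i$ if $i\geq1$.
If $i=0$, it consists of $k$ variables of kind $R_0$, and $(\vec g\ D)$ abbreviates the $k$ arguments $(g_1\ D)\ldots(g_k\ D)$.

Let $\vec r=p_1,\ldots,p_k,s_1,m_1,\ldots,s_J,m_J,u,v$ be variables for the registers, where $s_j,m_j\colon R_j$ and the others have kind $R_0$.
We let $s_0$ abbreviate $p_1\ldots p_k$.
For an instruction $\iota\neq\ins{print}$, the sequence $\upd_\iota(\vec r)$ is $\vec r$ with the following replacement.
\[
\begin{array}{ll@{\qquad}ll}
\ins{clear}_0: & p_t\mapsto\nt{Zero}_0 \text{ for all } t
&
\ins{inc}_t: & p_t\mapsto\nt{Add}_0\ p_t\ \nt{One}_0\\
\ins{clear}_j: & s_j\mapsto\nt{Zero}_j\quad(j\geq1)
&
\ins{one}_j: & m_j\mapsto\nt{One}_j\\
\ins{add}_j: & s_j\mapsto\nt{Add}_j\ s_j\ m_j
&
\ins{var}_t: & m_1\mapsto\nt{Var}_t\ m_1\\
\ins{ev}_j: & m_j\mapsto\nt{Ev}_j\ m_j\ s_{j-2}
&
\ins{zero}: & u\mapsto\nt{Zero}_0\\
\ins{succ}: & u\mapsto\nt{Add}_0\ u\ \nt{One}_0
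&
\ins{read}: & u\mapsto\nt{Add}_0\ u\ (\nt{Read}\ s_J\ s_{J-1})\\
\ins{save}: & v\mapsto u
&
\ins{mul}: & u\mapsto\nt{Mul}\ u\ v
\end{array}
\]
The non-terminal $H$ runs the hidden phase and $V$ runs the visible phase.
With $\vec 0$ the sequence of the $\nt{Zero}_j$ of the appropriate kinds, the remaining rules are
\[
\begin{array}{r@{\ }c@{\ }l@{\qquad}r@{\ }c@{\ }l}
S &\to& H\ \vec 0
&
V\ \vec r &\to& \iota\ (V\ \upd_\iota(\vec r))\quad(\iota\neq\ins{print})\\
H\ \vec r &\to& H\ \upd_\iota(\vec r)\quad(\iota\text{ building})
&
V\ \vec r &\to& \ins{print}\ (u\ \bot\ a\ (V\ \vec r))\\
H\ \vec r &\to& V\ \vec r
&
V\ \vec r &\to& \$\,.
\end{array}
\]
Only $H$ and $V$ have several rules, and they never occur inside a register.
So the grammar copies values, but never an unresolved choice.

\begin{proposition}
\label{prop:grammar}
The grammar $G_{J,k}$ is safe, has order $J+3$, and satisfies $\lang(G_{J,k})=L_{J,k}$.
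\end{proposition}

The proof relates terms to polynomials level by level and checks that each update preserves the relation.

\section{Framework for Hiding Assignments}
\label{sec:framework}

The hidden phase can put an arbitrary polynomial into $s_J$.
The visible phase can evaluate it at any publicly known key.
We now state what we need from polynomials and keys in order to store an assignment.

\begin{definition}
A \emph{memory} of level $J$ with $n$ cells consists of \emph{keys} $F_1,\ldots,F_n\in\Pol_{J-1}$, \emph{entries} $Q_i^0,Q_i^1\in\Pol_J$ for $1\leq i\leq n$, and an integer \emph{gap} $\gamma\geq1$, such that for all $i$ and $h$
\begin{equation}
\label{eq:memory}
    \pair{Q_i^1}{F_h}-\pair{Q_i^0}{F_h}=
    \begin{cases}\gamma&\text{if } i=h,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The \emph{store} for $b\in\{0,1\}^n$ is $Q^b=\sum_{i}Q_i^{b_i}$.
The \emph{offset} of cell $h$ is $\beta_h=\sum_i\pair{Q_i^0}{F_h}$.
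The memory is \emph{bounded by} $B\geq\max(n,2)$ if $|\prog(F_h)|$, $|\prog(Q^b)|$, and $\pair{Q^b}{F_h}$ are at most $B$ for all $h$ and $b$.
\end{definition}

Summing~\eqref{eq:memory} over the $i$ with $b_i=1$ gives the property we are after:
\begin{equation}
\label{eq:read}
    \pair{Q^b}{F_h}=\beta_h+\gamma\, b_h.
\end{equation}
In particular, $\beta_h+\gamma\leq B$.
To \emph{compute} a memory means to output programs for its keys and entries, together with the gap and the offsets.

\begin{example}
Let $J=k=1$ and write $X$ for the indeterminate $[1]$.
Take the keys $0,1,2$ and the entries
\[
    (Q_1^0,Q_1^1)=(3X,\ X^2+2),\qquad (Q_2^0,Q_2^1)=(2X^2,\ 4X),\qquad (Q_3^0,Q_3^1)=(X,\ X^2).
\]
The gap is $2$ and the offsets are $0,6,16$.
The store for $b=(1,0,1)$ is $4X^2+2$.
Its values at the keys are $2,6,18$.
Each value reveals one bit and is independent of the other two.
\end{example}

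\paragraph{The Reduction.}
Let $\varphi$ be an instance of $\SAT$.
For each clause $C$ we introduce two fresh variables $y_C$ and $z_C$.
We use a memory with one cell for each literal $\lambda$ over the original and the fresh variables.
The number of cells is linear in the size of $\varphi$.
Let $\beta$ be the largest offset and define
\[
    \load(\lambda)=\prog(F_\lambda)\ \ins{read}\ \ins{succ}^{\beta-\beta_\lambda}.
\]
If $s_J$ holds the store $Q^b$, this program adds $\beta+\gamma b_\lambda$ to $u$.
The word $w_\varphi$ is a concatenation of tests.
For each original or fresh variable $x$, it contains
\begin{align}
    &\ins{zero}\ \load(x)\ \load(\neg x)\ \ins{print}\ a^{2\beta+\gamma},\label{eq:sum}\\
    &\ins{zero}\ \load(x)\ \ins{save}\ \ins{zero}\ \load(\neg x)\ \ins{mul}\ \ins{print}\ a^{\beta(\beta+\gamma)}.\label{eq:product}
\end{align}
For each clause $C=\lambda_1\vee\lambda_2\vee\lambda_3$, it contains
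\begin{equation}
\label{eq:clause}
    \ins{zero}\ \load(\lambda_1)\ \load(\lambda_2)\ \load(\lambda_3)\ \load(y_C)\ \load(z_C)\ \ins{print}\ a^{5\beta+3\gamma}.
\end{equation}
Nothing forces the hidden phase to build one of the intended stores.
This is harmless, because~\eqref{eq:sum} and~\eqref{eq:product} force whatever polynomial it builds to take Boolean values at the keys.

\begin{theorem}
\label{thm:reduction}
The formula $\varphi$ is satisfiable iff $w_\varphi\in L_{J,k}$.
Given a memory bounded by $B$, the word $w_\varphi$ has length $O(B^3)$ and can be computed in time polynomial in $B$.
\end{theorem}

\section{Memories for Higher-Order Grammars}
\label{sec:memories}

It remains to construct memories with a small bound.
We give a direct construction at level one and a lifting from each level to the next.

\paragraph{Interpolation.}
Let $n\geq2$ and $r=\lceil n^{1/k}\rceil$.
As keys we take $n$ distinct points of the grid $\{0,\ldots,r-1\}^k$.
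For $0\leq c<r$ and a key $p$, consider the integer polynomials
\[
    \Lambda_c(X)=(-1)^{r-1-c}\binom{r-1}{c}\prod_{0\leq c'<r,\ c'\neq c}(X-c'),
    \qquad
    Q_p=\prod_{t=1}^k\Lambda_{p_t}([t]).
\]
The polynomial $Q_p$ vanishes at all grid points other than $p$.
We write $Q_p=Q_p^1-Q_p^0$, where $Q_p^1$ collects the monomials with positive coefficient and $Q_p^0$ those with negative coefficient.

\begin{lemma}
\label{lem:base}
This is a memory of level one with $n$ cells.
It is bounded by a number $B=2^{O(n^{1/k}\log n)}$ and can be computed in time polynomial in $B$.
\end{lemma}

\paragraph{Lifting.}
Assume we have a memory of level $J$ with $q^2$ cells, indexed by pairs $(t,h)\in\{1,\ldots,q\}^2$.
Let $1\leq d\leq q$.
The cells of the new memory are indexed by $n\leq q^d$ distinct \emph{addresses} $\alpha\in\{1,\ldots,q\}^d$.

The key for $\alpha$ is a store of the old memory that holds the address.
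Formally, it is $\tilde F_\alpha=Q^{b(\alpha)}\in\Pol_J$, where $b(\alpha)_{t,h}=1$ iff $t\leq d$ and $h=\alpha_t$.
The entries for $\alpha$ recognize this address by querying their argument at $d$ of the old keys.
We expand the product
\[
    \tilde Q_\alpha=\prod_{t=1}^d\big([F_{t,\alpha_t}]-\beta_{t,\alpha_t}\big)
\]
into $2^d$ terms and write it as $\tilde Q^1_\alpha-\tilde Q^0_\alpha$.
Here, $\tilde Q^1_\alpha$ collects the terms with an even number of offset factors, and $\tilde Q^0_\alpha$ those with an odd number.
Both are in $\Pol_{J+1}$, since the old keys are in $\Pol_{J-1}$.

\begin{lemma}
\label{lem:lift}
This is a memory of level $J+1$ with $n$ cells.
If the old memory is bounded by $B$, then the new one is bounded by $n\,(2B)^{d+2}$, and it can be computed from the old one in time polynomial in this bound.
\end{lemma}

We choose $q\approx\log n$ and $d\approx\log n/\log q$.
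The old memory then needs only about $(\log n)^2$ cells, which is where the logarithm is gained.

\begin{proposition}
\label{prop:memories}
For every $J\geq2$ and $n\geq2$, there is a memory of level $J$ with $n$ cells that is bounded by a number
\[
    B=n^{O\left((\log^{(J-1)}n)^{2/k}\right)}
\]
and can be computed in time polynomial in $B$.
\end{proposition}

\paragraph{Complexity.}
We combine the memories with Theorem~\ref{thm:reduction} and Proposition~\ref{prop:grammar}, taking $k$ large and $J=\ell-3$.

\begin{theorem}
\label{thm:main}
For every $\ell\geq4$ and $\eps>0$, there is a safe grammar $G$ of order $\ell$ over a two-letter alphabet such that $\SAT$ reduces to $\lang(G)$.
On formulas of size $n$, the reduction takes time
\[
    2^{O(n^\eps)}\quad\text{if }\ell=4,
    \qquad\qquad
    n^{O\left((\log^{(\ell-4)}n)^{\eps}\right)}\quad\text{if }\ell\geq5.
\]
\end{theorem}

With the upper bound from Theorem~\ref{thm:np}, we arrive at our final result.
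We write $N$ for the length of the input word.

\begin{corollary}
\label{cor:final}
The following hold for the languages of the IO hierarchy.
\begin{enumerate}
\item
    Some language of order five is $\NP$-complete under quasi-polynomial-time reductions.
    The IO hierarchy is contained in $\QP$ iff $\NP\subseteq\QP$.
\item
    If all languages of order four are in $\PTIME$, then $\NP\subseteq\SUBEXP$.
\item
    Assume ETH.
    For every $c\geq1$, some language of order four cannot be decided in time $2^{O((\log N)^c)}$.
    For every $\ell\geq5$ and $0<\eps<1$, some language of order $\ell$ cannot be decided in time $2^{N^{1/(\log^{(\ell-4)}N)^\eps}}$.
\end{enumerate}
\end{corollary}

\appendix

\section{Proofs for Section~\ref{sec:machine}}

\subsection{Proof of Lemma~\ref{lem:prog}}

\begin{proof}
We use induction on $j$.
The case $j=0$ is immediate.
Let $j\geq1$ and consider the block for a summand $[g_1]\cdots[g_{d'}]$, where $d'\leq d$.
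Its first instruction sets $m_j$ to $1$.
If $j=1$, the instructions $\ins{var}_{g_i}$ multiply $m_1$ by the factors.
If $j\geq2$, then by induction $\prog(g_i)$ sets $s_{j-2}$ to $g_i$ and changes only the levels $j-2,j-4,\ldots$.
It therefore preserves $s_j$ and $m_j$, and the following $\ins{ev}_j$ multiplies $m_j$ by $[g_i]$.
In both cases, the last instruction adds the summand to $s_j$.
As $s_j$ was cleared at the start, it finally holds $s$.

There are $\|s\|$ blocks, each of length at most $2+d(1+M)$.
Together with $\ins{clear}_j$, this gives the bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:grammar}}

We treat the syntactic claims first and then the language.

\begin{lemma}
\label{lem:safe}
The grammar $G_{J,k}$ is safe and has order $J+3$.
\end{lemma}

\begin{proof}
The kinds $\Num$, $K_j$, and $\delta$ are homogeneous and have the orders $2$, $j+2$, and $J+1$.
The arguments of $K_j$ have order at most $j+1\leq J+1$.
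Hence every $R_j$ is homogeneous and has order $J+2$.

The non-terminal $\bot$ has the homogeneous kind $\delta$.
The parameter list of every other non-terminal is a subsequence of the following: registers of order $J+2$, then $D$ of order $J+1$, then variables $\vec y$ of one common order between $2$ and $J+1$, then $f$, then $x$.
So all non-terminals have homogeneous kinds and order at most $J+3$.
This order is attained by $H$.

In the rules for $S$, $H$, and $V$, every variable has order $J+2$ and every operand has order at most $J+2$.
These rules are therefore safe.
In the helper rules, an operand that is a variable or has order zero cannot violate safety.
The other operands are of two sorts.
\begin{enumerate}
\item
    The operands $r'\ D\ f$, $y_t\ f$, and $y\ (\vec g\ D)\ f$ have order one.
    They do not contain $x$, which is the only variable of order zero in these rules.
\item
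    The operands $g\ D$, for $g$ in $\vec g$, have kind $\Num$ or $K_i$ with $i\leq J-1$, and so have order at most $J+1$.
    Their variables have the orders $J+2$ and $J+1$.\qedhere
\end{enumerate}
\end{proof}

The right-hand sides of the helper rules contain no non-terminals.
From now on, we identify each helper with the closed $\lambda$-term given by its unique rule.

We define when closed terms \emph{realize} an element of $\Pol_j$, by induction on $j$.
A sequence $t_1,\ldots,t_k$ realizes $p\in\Pol_0$ if $t_i\equiv\num{p_i}$ for all $i$.
For $j\geq1$, a term $t\colon K_j$ realizes $s\in\Pol_j$ if
\[
    t\ \vec e\ \equiv\ \num{\pair{s}{F}}\qquad\text{whenever $\vec e$ realizes } F\in\Pol_{j-1}.
\]
Here, $\vec e$ is a single term unless $j=1$.
A closed term $r\colon R_0$ \emph{holds} the number $c$ if $r\ \bot\equiv\num{c}$.
For $j\geq1$, a closed term $r\colon R_j$ holds $s\in\Pol_j$ if $r\ \bot$ realizes $s$.
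A sequence $\vec t$ of closed terms holds a state $\sigma$ if each term holds the value that $\sigma$ gives to the corresponding register, or to the corresponding component of $s_0$.

\begin{lemma}
\label{lem:update}
The sequence $\vec 0$ holds $\sigma_0$.
If $\vec t$ holds $\sigma$ and $\iota\neq\ins{print}$, then $\upd_\iota(\vec t\,)$ holds $\iota(\sigma)$.
\end{lemma}

\begin{proof}
We use the identities
\[
    \lambda f.\lambda x.\,\num{c}\ f\ (\num{c'}\ f\ x)\equiv\num{c+c'},
    \qquad
    \lambda f.\lambda x.\,\num{c}\ (\num{c'}\ f)\ x\equiv\num{c\cdot c'}.
\]
They show directly that $\nt{Zero}_0$, $\nt{One}_0$, $\nt{Add}_0$, and $\nt{Mul}$ compute $0$, $1$, sums, and products of the numbers held by their arguments.
For $j\geq1$, let $r$ and $r'$ hold $s,s'\in\Pol_j$, and let $\vec e$ realize $F\in\Pol_{j-1}$.
\begin{enumerate}
\item
    \textbf{Case $\nt{Zero}_j$, $\nt{One}_j$.}
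    We have $\nt{Zero}_j\ \bot\ \vec e\equiv\num0$ and $\nt{One}_j\ \bot\ \vec e\equiv\num1$.
    So these terms hold the constant polynomials $0$ and $1$.
\item
    \textbf{Case $\nt{Add}_j$.}
    We have $\nt{Add}_j\ r\ r'\ \bot\ \vec e\equiv\num{\pair{s}{F}+\pair{s'}{F}}=\num{\pair{s+s'}{F}}$.
\item
    \textbf{Case $\nt{Var}_t$.}
    Here $j=1$ and $e_t\equiv\num{\pair{F}{t}}$.
    Thus $\nt{Var}_t\ r\ \bot\ \vec e\equiv\num{\pair{s}{F}\cdot\pair{F}{t}}=\num{\pair{s\cdot[t]}{F}}$.
\item
    \textbf{Case $\nt{Ev}_j$.}
    Here $j\geq2$, and $\vec e$ is a single term $e$.
    Let $\vec g$ hold $g\in\Pol_{j-2}$, so that $\vec g\ \bot$ realizes $g$.
    Since $e$ realizes $F$, we have $e\ (\vec g\ \bot)\equiv\num{\pair{F}{g}}$.
    Thus
    \[
        \nt{Ev}_j\ r\ \vec g\ \bot\ e\ \equiv\ \num{\pair{s}{F}\cdot\pair{F}{g}}\ =\ \num{\pair{s\cdot[g]}{F}}.
    \]
\item
    \textbf{Case $\nt{Read}$.}
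    Here $j=J$.
    If $\vec g$ holds $g\in\Pol_{J-1}$, then $\nt{Read}\ r\ \vec g\ \bot\equiv r\ \bot\ (\vec g\ \bot)\equiv\num{\pair{s}{g}}$.
\end{enumerate}
Each replacement in the definition of $\upd_\iota$ combines these operations as the instruction $\iota$ prescribes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grammar}]
By Lemma~\ref{lem:safe}, it remains to determine the language.
Every right-hand side contains at most one occurrence of $H$ or $V$.
Hence the terms without non-terminals that are derivable from $V$ are exactly the terms $T_\rho$, for $\rho$ a program, given by
\begin{align*}
    T_{\epsilon}&=\lambda\vec r.\,\$,\\
    T_{\iota\rho}&=\lambda\vec r.\,\iota\ (T_\rho\ \upd_\iota(\vec r))\qquad(\iota\neq\ins{print}),\\
    T_{\ins{print}\,\rho}&=\lambda\vec r.\,\ins{print}\ (u\ \bot\ a\ (T_\rho\ \vec r)),
\end{align*}
where $\epsilon$ is the empty program.
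Those derivable from $H$ are the terms $T_{\pi,\rho}$, for $\pi$ a sequence of building instructions, given by
\[
    T_{\epsilon,\rho}=\lambda\vec r.\,T_\rho\ \vec r,
    \qquad
    T_{\iota\pi,\rho}=\lambda\vec r.\,T_{\pi,\rho}\ \upd_\iota(\vec r).
\]
Those derivable from $S$ are the terms $T_{\pi,\rho}\ \vec 0$.

Let $\vec t$ hold $\sigma$.
We claim $T_\rho\ \vec t\equiv\out(\sigma,\rho)\$$ and use induction on $\rho$.
The claim is clear for the empty program.
For $\iota\neq\ins{print}$, the step follows from Lemma~\ref{lem:update}.
For $\ins{print}$, let $c$ be the value of $u$ in $\sigma$.
The term in position $u$, applied to $\bot$, equals $\num c$, and $\num{c}\ a\ e\equiv a^c\,e$ for every $e\colon o$.
This inserts $a^c$ as required.

An induction on $\pi$, again with Lemma~\ref{lem:update}, now gives $T_{\pi,\rho}\ \vec t\equiv\out(\pi(\sigma),\rho)\$$.
In particular, $T_{\pi,\rho}\ \vec 0\equiv\out(\pi(\sigma_0),\rho)\$$.
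Terms of the form $w\$$ are normal, so distinct ones are not $\beta\eta$-equal.
Hence $\lang(G_{J,k})=L_{J,k}$.
\end{proof}

\section{Proofs for Section~\ref{sec:framework}}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\begin{proof}
Let $\rho_\varphi$ be the program obtained from $w_\varphi$ by erasing the letters $a$.
Erasing these letters from any transcript $\out(\sigma,\rho)$ yields $\rho$.
Hence $w_\varphi\in L_{J,k}$ iff $w_\varphi=\out(\pi(\sigma_0),\rho_\varphi)$ for some sequence $\pi$ of building instructions.

Consider a run of $\rho_\varphi$ from any state, and let $s\in\Pol_J$ be the initial value of $s_J$.
For a literal $\lambda$, put
\[
    X_\lambda=\pair{s}{F_\lambda}+\beta-\beta_\lambda.
\]
By Lemma~\ref{lem:prog}, the program $\prog(F_\lambda)$ sets $s_{J-1}$ to $F_\lambda$ and leaves $s_J$, $u$, and $v$ unchanged.
So $s_J$ holds $s$ throughout the run, and $\load(\lambda)$ adds $X_\lambda$ to $u$ without changing $v$.
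The transcript therefore equals $w_\varphi$ iff
\begin{align}
    X_x+X_{\neg x}&=2\beta+\gamma,\qquad X_x\cdot X_{\neg x}=\beta(\beta+\gamma) &&\text{for all variables } x,\label{eq:boolean}\\
    X_{\lambda_1}+X_{\lambda_2}+X_{\lambda_3}+X_{y_C}+X_{z_C}&=5\beta+3\gamma &&\text{for all } C=\lambda_1\vee\lambda_2\vee\lambda_3.\label{eq:three}
\end{align}

Assume $\varphi$ is satisfiable, and fix a satisfying assignment.
Each clause $C$ has one, two, or three true literals, counted with multiplicity.
Extend the assignment to $y_C$ and $z_C$ so that exactly three of $\lambda_1,\lambda_2,\lambda_3,y_C,z_C$ are true.
Let $b_\lambda$ be the truth value of $\lambda$, and take $\pi=\prog(Q^b)$.
Then $s=Q^b$ by Lemma~\ref{lem:prog}, and $X_\lambda=\beta+\gamma b_\lambda$ by~\eqref{eq:read}.
As $b_x+b_{\neg x}=1$, both~\eqref{eq:boolean} and~\eqref{eq:three} hold.

Conversely, assume they hold for some $s\in\Pol_J$.
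By~\eqref{eq:boolean}, the polynomials $(Z-X_x)(Z-X_{\neg x})$ and $(Z-\beta)(Z-\beta-\gamma)$ in $Z$ coincide.
So one of $X_x$ and $X_{\neg x}$ equals $\beta$ and the other equals $\beta+\gamma$.
Since $\gamma\geq1$, the numbers $b_\lambda=(X_\lambda-\beta)/\gamma$ are the truth values of the literals under an assignment.
By~\eqref{eq:three}, exactly three of $\lambda_1,\lambda_2,\lambda_3,y_C,z_C$ are true.
At least one of these is a literal of $C$, so the assignment satisfies $\varphi$.

For the length, let $n\leq B$ be the number of cells.
There are $O(n)$ tests.
Each contains at most five programs $\load(\lambda)$, of length at most $2B+1$ each, and $O(B^2)$ further letters.
So $|w_\varphi|=O(B^3)$.
The word is assembled directly from the programs for the keys, the offsets, and the gap.
\end{proof}

\section{Proofs for Section~\ref{sec:memories}}

\subsection{Proof of Lemma~\ref{lem:base}}

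\begin{proof}
The polynomial $\Lambda_c$ vanishes on $\{0,\ldots,r-1\}\setminus\{c\}$, and
\[
    \Lambda_c(c)=(-1)^{r-1-c}\binom{r-1}{c}\cdot c!\cdot(-1)^{r-1-c}\,(r-1-c)!=(r-1)!.
\]
Hence~\eqref{eq:memory} holds with $\gamma=((r-1)!)^k$.

Coefficient by coefficient, $Q_p^0+Q_p^1$ is at most
\[
    \prod_{t=1}^k\ \binom{r-1}{p_t}\prod_{0\leq c'<r,\ c'\neq p_t}([t]+c').
\]
At a point with all coordinates between $0$ and $r$, this product is at most $C=(4r)^{kr}$, because each binomial coefficient is at most $2^r$ and each linear factor is at most $2r$.
This applies to the keys and to the point $(1,\ldots,1)$.
So every store $Q^b$ satisfies $\|Q^b\|\leq nC$, and $\pair{Q^b}{p}\leq nC$ for all keys $p$.
Its degree is at most $kr$.
By Lemma~\ref{lem:prog},
\[
    |\prog(Q^b)|\leq B,\qquad\text{where } B=1+nC\,(2+kr).
\]
Moreover, $|\prog(p)|\leq1+kr\leq B$.
As $n\leq r^k$, we have $\log B=O(r\log r)=O(n^{1/k}\log n)$.

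Each $Q_p$ has at most $r^k$ distinct monomials, with coefficients of absolute value at most $C$.
Expanding these polynomials, writing out their programs, and evaluating them at the keys takes time polynomial in $B$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lift}}

\begin{proof}
Let $\alpha$ and $\alpha'$ be addresses and $t\leq d$.
By~\eqref{eq:read} for the old memory,
\begin{equation}
\label{eq:query}
    \pair{\tilde F_{\alpha'}}{F_{t,\alpha_t}}-\beta_{t,\alpha_t}=
    \begin{cases}\gamma&\text{if }\alpha_t=\alpha'_t,\\0&\text{otherwise.}\end{cases}
\end{equation}
The difference $\pair{\tilde Q^1_\alpha}{\tilde F_{\alpha'}}-\pair{\tilde Q^0_\alpha}{\tilde F_{\alpha'}}$ is the product of these $d$ numbers.
It equals $\gamma^d$ if $\alpha=\alpha'$, and $0$ otherwise.
So~\eqref{eq:memory} holds with gap $\gamma^d$.

For the bound, observe that
\[
    \tilde Q^0_\alpha+\tilde Q^1_\alpha=\prod_{t=1}^d\big([F_{t,\alpha_t}]+\beta_{t,\alpha_t}\big).
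\]
The old offsets and the numbers $\pair{\tilde F_{\alpha'}}{F_{t,h}}$ are at most $B$.
Hence both the sum of the coefficients of this polynomial and its value at any new key are at most $(2B)^d$.
Every new store $\tilde Q^b$ therefore satisfies
\[
    \|\tilde Q^b\|\leq n(2B)^d,\qquad\pair{\tilde Q^b}{\tilde F_{\alpha'}}\leq n(2B)^d.
\]
It has degree at most $d$, and its indeterminates are indexed by old keys, whose programs have length at most $B$.
We have $d\leq q^2\leq B$ and $B\geq2$, so $2+d(1+B)\leq2B^2$.
Lemma~\ref{lem:prog} gives
\[
    |\prog(\tilde Q^b)|\leq1+n(2B)^d\cdot2B^2\leq n(2B)^{d+2}.
\]
Finally, each new key is an old store, so $|\prog(\tilde F_\alpha)|\leq B$.

The program for a new key is $\ins{clear}_J$ followed by the blocks of the programs for $q^2$ old entries.
The programs for the new entries are obtained from the $2^d$ terms of the expansion and the programs for the old keys.
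The new offsets are obtained by evaluating these terms with the numbers given by~\eqref{eq:query}.
All of this takes time polynomial in $n(2B)^{d+2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:memories}}

\begin{proof}
We define a memory of level $J$ with $n\geq2$ cells and a bound $B_J(n)$ by recursion on $J$.
For $J=1$, we use Lemma~\ref{lem:base}.
For the step, let
\[
    q=\max(2,\lceil\log n\rceil),\qquad d=\lceil\log n/\log q\rceil.
\]
Then $1\leq d\leq q$ and $n\leq q^d$.
We apply Lemma~\ref{lem:lift} to the memory of level $J$ with $q^2$ cells and obtain
\[
    B_{J+1}(n)=n\,\big(2B_J(q^2)\big)^{d+2}.
\]
Since $B_{J+1}(n)\geq B_J(q^2)$ and the depth of the recursion is fixed, the total time is polynomial in the final bound.

Write $B_J(n)=n^{e_J(n)}$, and note that $e_J(n)\geq1$.
For large $n$, we have $d+2=O(\log n/\log q)$.
Hence
\[
    \log B_{J+1}(n)=\log n+(d+2)\big(1+2\,e_J(q^2)\log q\big)=O\big(e_J(q^2)\log n\big),
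\]
that is, $e_{J+1}(n)=O(e_J(q^2))$.
Lemma~\ref{lem:base} gives $e_1(n)=O(n^{1/k})$, and thus $e_2(n)=O((\log n)^{2/k})$.
For $J\geq2$, we have $\log^{(J-1)}(q^2)=O(\log^{(J)}n)$.
By induction, $e_J(n)=O((\log^{(J-1)}n)^{2/k})$ for all $J\geq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $J=\ell-3$ and choose $k>2/\eps$.
By Proposition~\ref{prop:grammar}, the grammar $G_{J,k}$ is safe, has order $\ell$, and generates $L_{J,k}$.
A formula $\varphi$ of size $n$ needs a memory with $\Theta(n)$ cells.
We compute it by Lemma~\ref{lem:base} if $\ell=4$ and by Proposition~\ref{prop:memories} if $\ell\geq5$, and then we output $w_\varphi$.
By Theorem~\ref{thm:reduction}, this is a reduction from $\SAT$ to $L_{J,k}$ whose running time is polynomial in the bound of the memory.
The stated times follow from $n^{1/k}\log n=O(n^\eps)$ and from $J-1=\ell-4$ and $2/k<\eps$, respectively.

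To obtain a two-letter alphabet, encode the letters by distinct binary words of a common positive length.
Replace each letter $c$ in the grammar by a fresh non-terminal $A_c\colon o\to o$ with the single rule $A_c\ x\to c_1\,(\cdots(c_h\ x))$, where $c_1\ldots c_h$ is the code of $c$.
This preserves safety and order, and the new grammar generates the encoding of $L_{J,k}$.
The encoding is injective on words, so the reduction may output the encoding of $w_\varphi$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:final}}

\begin{proof}
\begin{enumerate}
\item
    Take the language from Theorem~\ref{thm:main} for $\ell=5$ and $\eps=1$.
    It is in $\NP$ by Theorem~\ref{thm:np}, and $\SAT$ reduces to it in time $n^{O(\log n)}$.
    Quasi-polynomials are closed under composition, so if this language is in $\QP$, then $\NP\subseteq\QP$.
    Conversely, $\NP\subseteq\QP$ puts the whole hierarchy in $\QP$ by Theorem~\ref{thm:np}.
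\item
    Let $L\in\NP$ and $\eta>0$.
    For some $c\geq1$, inputs of length $n$ reduce in polynomial time to formulas of size $O(n^c)$.
    Apply Theorem~\ref{thm:main} with $\ell=4$ and $\eps=\eta/(2c)$.
    If the resulting language is in $\PTIME$, then $L$ is decidable in time $2^{O(n^{\eta/2})}$.
    As $\eta$ was arbitrary, $L\in\SUBEXP$.
\item
    After removing duplicate clauses, a formula with $\nu$ variables has size $n=O(\nu^3)$.

    For order four, apply Theorem~\ref{thm:main} with $\eps=1/(4c)$.
    The reduction takes time $2^{O(n^\eps)}$ and produces a word with $\log N=O(n^\eps)$.
    An algorithm with running time $2^{O((\log N)^c)}$ would decide $\SAT$ in time $2^{O(n^{1/4})}=2^{o(\nu)}$, contrary to ETH.

    For $\ell\geq5$, write $\mu=\log^{(\ell-4)}$ and apply Theorem~\ref{thm:main} with $\eps/2$.
    The running time of the reduction, and hence $N$, is at most $N_0=n^{C\mu(n)^{\eps/2}}$ for a constant $C\geq1$.
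    The function $f(N)=\log N/\mu(N)^\eps$ is eventually increasing.
    For large $n$, we have $N_0\geq n$ and thus
    \[
        f(N_0)\leq C\log n\cdot\mu(n)^{-\eps/2}=o(\log n).
    \]
    An algorithm with running time $2^{N^{1/\mu(N)^\eps}}=2^{2^{f(N)}}$ would therefore decide $\SAT$ in time $2^{n^{o(1)}}=2^{o(\nu)}$, again contrary to ETH.\qedhere
\end{enumerate}
\end{proof}

\end{document}
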